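\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Der}{\operatorname{Der}}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\renewcommand{\phi}{\varphi}

\title{A short proof of the simplicity criterion for superelliptic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Superelliptic Lie algebras, Krichever--Novikov algebras, simple Lie algebras, universal central extensions}

\begin{document}

\begin{abstract}
Let $m\ge2$ and let $P(t)\in\C[t]$ be nonconstant. Cox, Guo, Lu and Zhao determined when the derivation algebras of $\C[t,u\,|\,u^m=P]$ and $\C[t^{\pm1},u\,|\,u^m=P]$ are simple. We give a short proof of their theorem from first principles, for both families at once. Simplicity follows from one bracket identity and the fact that a commutator of matrices has trace zero. We also obtain the universal central extensions of these Lie algebras by a direct argument.
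\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\C$ throughout, and a prime denotes differentiation with respect to $t$. A Lie algebra is simple if it is nonabelian and has no nonzero proper ideal.

The vector fields on an affine curve form a Lie algebra which generalizes the Witt algebra $\Der(\C[t^{\pm1}])$. For the curve $u^m=P(t)$, with or without its points over $t=0$, the coordinate rings are
$$S_m(P)=\C[t,u]/\langle u^m-P\rangle,\qquad R_m(P)=\C[t^{\pm1},u]/\langle u^m-P\rangle .$$
Their derivation algebras $\mathcal S_m(P)$ and $\mathcal R_m(P)$ are the {\it superelliptic Lie algebras} of Cox, Guo, Lu and Zhao \cite{CGLZ}. The main theorem of that paper \cite[Theorem 4]{CGLZ} says which of them are simple.

The proof in \cite{CGLZ} first computes all derivations. It then applies two theorems of Jordan \cite{J1,J2}, which relate simplicity to regularity and to stable ideals of the ring, and for $R_m(P)$ it analyses the stable ideals coefficient by coefficient. Another route is the theorem of Jordan and Siebert \cite{J1,Si} that the vector fields on an irreducible affine variety form a simple Lie algebra exactly when the variety is smooth. The simplest complete proof of this that we know is by Billig and Futorny \cite[Sections 2 and 3]{BF}. For smooth varieties they use four lemmas on brackets, an embedding into formal vector fields at each point, and the Nullstellensatz. For singular ones they use the invariance of the Jacobian ideal and Krull's intersection theorem.

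In the second section we prove the criterion, Theorem \ref{simple}, without any of these tools and without computing the derivations. There are two observations. If a Lie ideal contains $D$, then it contains both $E=D(t)D$ and $tE$, and one more identity shows that it contains $D(t)^2X$ for every vector field $X$. Next, the functions which multiply all vector fields into the Lie ideal form an ideal of finite codimension, and on the quotient the identity operator is a sum of two commutators. So the quotient is zero.

The ingredients have precedents. Passing from a Lie ideal to an ideal of functions is the strategy of \cite{J1,J2,BF}. The element $D(t)D$ and the formula for $[X,fY]-[fX,Y]$ occur in \cite[Lemmas 2.2 and 2.3]{BF}; for the latter see also \cite{KK}. The trace argument is the classical proof that the Weyl algebra has no nonzero finite dimensional module. In the nonsimple cases we use the same two ideals of functions, and the same comparison of coefficients, as \cite{CGLZ}. Our contribution is the shortcut provided by the pair $E,tE$ and by the trace, which together remove all local analysis.

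The third section is a supplement and is not needed for the criterion. There we reprove the description of the universal central extensions \cite[Theorems 9 and 10]{CGLZ}, originally deduced from a general theorem of Skryabin \cite[Theorem 7.1]{Sk}. It is a known idea to begin by showing that a cocycle is a differential operator, or is supported on the diagonal; see \cite{Sk,JW}. Here this step takes a single substitution in the cocycle identity.

As in \cite{CGLZ}, the standing assumptions are $m\ge2$ and $\deg(P)\ge1$.

\section{Simplicity of $\mathcal R_m(P)$ and $\mathcal S_m(P)$}

Let $B$ be $\C[t]$ or $\C[t^{\pm1}]$, and put
$$A=B[u]/\langle u^m-P\rangle=B\oplus Bu\oplus\cdots\oplus Bu^{m-1},\qquad L=\Der(A).$$
The derivation of $B[u]$ with $\p(t)=u^{m-1}$ and $\p(u)=P'/m$ kills $u^m-P$, so it defines an element $\p\in L$. For $D,X,Y\in L$ and $f\in A$ the Leibniz rule gives
\begin{equation}\label{tangent}
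mu^{m-1}D(u)=P'D(t),
\end{equation}
\begin{equation}\label{leibniz}
[X,fY]=X(f)Y+f[X,Y].
\end{equation}
Call an ideal $J$ of $A$ {\it stable} if $X(J)\subseteq J$ for all $X\in L$. In that case $JL$ is an ideal of $L$ by \eqref{leibniz}. Call a root $\lambda$ of $P$ {\it admissible} if $t-\lambda$ is not invertible in $B$. This excludes only $\lambda=0$ when $B=\C[t^{\pm1}]$.

\begin{theorem}\label{simple} Let $m\ge2$ and $\deg(P)\ge1$.
\begin{itemize}
\item[(a).] $\mathcal S_m(P)$ is simple if and only if every root of $P$ is simple.
\item[(b).] $\mathcal R_m(P)$ is simple if and only if every nonzero root of $P$ is simple and $P$ is not a monomial $ct^r$ with $\gcd(r,m)>1$.
\end{itemize}
\end{theorem}

\begin{proof} The stated conditions fail in Cases 1 and 2 below and hold in Case 3.

\medskip\noindent{\bf Case 1:} $P$ has a multiple admissible root $\lambda$.

Let $J=\langle t-\lambda,u\rangle$. For $D\in L$ write $D(t)=\sum_{i=0}^{m-1}f_iu^i$ and $D(u)=\sum_{i=0}^{m-1}h_iu^i$ with $f_i,h_i\in B$. The coefficients of $u^{m-1}$ and $u^0$ in \eqref{tangent} give
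$$mh_0=P'f_{m-1},\qquad mPh_1=P'f_0.$$
Since $P'$ vanishes at $\lambda$, but to lower order than $P$, we get $h_0(\lambda)=f_0(\lambda)=0$. So $D(t),D(u)\in J$, and $J$ is stable. The Lie ideal $JL$ contains $(t-\lambda)\p\ne0$. If $JL=L$, then $L=J^mL\subseteq(t-\lambda)L$, whereas $\p(t)=u^{m-1}\notin(t-\lambda)A$. Thus $L$ is not simple.

\medskip\noindent{\bf Case 2:} $B=\C[t^{\pm1}]$ and $P=ct^r$ with $d=\gcd(r,m)>1$.

Rescale $u$ so that $c=1$. Then $z=t^{-r/d}u^{m/d}$ satisfies $z^d=1$, so every derivation kills $z$, and $(z-1)L$ is a Lie ideal. The elements $z-1$ and $w=1+z+\cdots+z^{d-1}$ are nonzero, as $1,z,\dots,z^{d-1}$ lie in different summands $Bu^i$. Since $\p(t)$ is invertible, $(z-1)L$ and $wL$ are nonzero. But $w(z-1)L=0$, so $(z-1)L\ne L$, and $L$ is not simple.

\medskip\noindent{\bf Case 3:} Neither of the above holds.

\medskip{\bf Claim 1.} {\it $A$ is a domain, and $X(t)Y=Y(t)X$ for all $X,Y\in L$.}

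Some root of $P$ has multiplicity $r$ prime to $m$: take an admissible root or, if there is none, the root $0$ of $P=ct^r$. If $u^m-P$ has a monic factor of degree $k$ over $\C(t)$, then the product $q\in\C(t)$ of the roots of that factor satisfies $q^m=P^k$. Hence $m\mid kr$, and so $m\mid k$. Thus $u^m-P$ is irreducible and $A$ lies in the field $\C(t)[u]/\langle u^m-P\rangle$. By \eqref{tangent}, a derivation which kills $t$ is now zero. This applies to $X(t)Y-Y(t)X$, and Claim 1 follows.

\medskip Let $I$ be a nonzero ideal of $L$ and put $J=\{f\in A\,|\,fL\subseteq I\}$. This is an ideal of $A$, and it is stable by \eqref{leibniz}.

\medskip{\bf Claim 2.} {\it $J\ne0$.}

Take $0\ne D\in I$, so that $D(t)\ne0$, and let $E=D(t)D$. Both $E=[D,tD]$ and $tE=\frac12[D,t^2D]$ lie in $I$. So for every $X\in L$ the ideal $I$ contains
\begin{equation}\label{key}
[X,tE]-[tX,E]=X(t)E+E(t)X=2E(t)X=2D(t)^2X.
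\end{equation}
Hence $0\ne D(t)^2\in J$.

\medskip{\bf Claim 3.} {\it $J=A$.}

A nonzero element of $J$ is algebraic over $B$, and the constant term of an equation of least degree for it is a nonzero element $p\in J\cap B$. So $A/J$ is a quotient of $(B/pB)^m$ and is finite dimensional. Every $X\in L$ acts on $A/J$, and so does every $f\in A$, by multiplication. The commutator of these two operators is multiplication by $X(f)$, which therefore has trace zero.

Since $P$ and $P'$ have no common admissible root, $aP+bP'=1$ for some $a,b\in B$. With $x=au$ and $y=mb$ this reads
\begin{equation}\label{one}
(x\p)(t)+(y\p)(u)=1.
\end{equation}
Taking traces on $A/J$ gives $\dim A/J=0$, which is Claim 3.

\medskip Thus $1\in J$, that is, $I=L$. As $[\p,t\p]=u^{m-1}\p\ne0$, the Lie algebra $L$ is simple.
\end{proof}

\section{Universal central extensions of $\mathcal R_m(P)$ and $\mathcal S_m(P)$}

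In this section $L$ is simple, so Claim 1 and \eqref{one} hold. We write $\dot f=\p(f)$. Let $A$ act on the first factor of $A\otimes A$, let $K$ be the kernel of the multiplication map $\pi:A\otimes A\to A$, and put
$$\theta=x(1\otimes t-t\otimes1)+y(1\otimes u-u\otimes1)\in K.$$

\begin{lemma}\label{jets} We have $L=A\p$, and the map $f\otimes g\mapsto(f\p^i(g))_{0\le i\le3}$ induces a bijection $(A\otimes A)/K^4\to A^4$.
\end{lemma}

\begin{proof} A derivation $\delta$ from $A$ to an $A$-module satisfies $\dot t\,\delta(u)=\dot u\,\delta(t)$, as in \eqref{tangent}. By \eqref{one}, the formula
$$\delta(f)=\dot f\,\big(x\delta(t)+y\delta(u)\big)$$
then holds for $f=t,u$, and hence for all $f\in A$. Taking $\delta\in L$ gives $L=A\p$.

The elements $1\otimes f-f\otimes1$ span $K$ over $A$ and define a derivation $A\to K/K^2$, so the formula also gives $K=A\theta+K^2$. Hence $1,\theta,\theta^2,\theta^3$ span $(A\otimes A)/K^4$ over $A$. The $A$-algebra homomorphism
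$$A\otimes A\to A[\varepsilon]/\langle\varepsilon^4\rangle,\qquad f\otimes g\mapsto\sum_{i=0}^3f\p^i(g)\,\varepsilon^i/i!,$$
sends $K$ into $\langle\varepsilon\rangle$ and $\theta$ to $\varepsilon$ modulo $\varepsilon^2$. So it kills $K^4$ and carries this spanning set to a basis.
\end{proof}

We now identify $f\p$ with $f$, so that $[f,g]=f\dot g-\dot fg$. A $2$-cocycle with values in a vector space $V$ is a skew-symmetric linear map $\phi:A\otimes A\to V$ such that
$$\phi([f,g],h)-\phi([f,h],g)+\phi([g,h],f)=0.$$

\begin{lemma}\label{diag} Every $2$-cocycle $\phi$ vanishes on $K^4$.
\end{lemma}

\begin{proof} The bracket, viewed as a linear map $\mu:A\otimes A\to A$, satisfies $\mu(GH)=\mu(G)\pi(H)+\pi(G)\mu(H)$, and $\mu(\theta)=2$ by \eqref{one}. Hence $\mu(K^2)=0$ and $\mu(\theta G)=2\pi(G)$.

Let $\mu_{ij}:A^{\otimes3}\to A\otimes A$ apply $\mu$ to the factors $i,j$ and put the remaining factor last. The cocycle identity says that $\phi\circ(\mu_{12}-\mu_{13}+\mu_{23})=0$. Given $G,H\in K^2$, evaluate it on
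$$F=\theta_{12}\,G_{13}\,H_{23}\in A^{\otimes3},$$
where, for instance, $(f\otimes g)_{13}=f\otimes1\otimes g$. We have $\mu_{13}(F)=\mu_{23}(F)=0$ and $\mu_{12}(F)=2GH$. Thus $\phi(GH)=0$.
\end{proof}

\begin{theorem}\label{uce} Let $A$ be $R_m(P)$ or $S_m(P)$, with $L=\Der(A)$ simple.
\begin{itemize}
\item[(a).] The universal central extension of $L$ is $\widehat L=L\oplus A/\p(A)$, where $A/\p(A)$ is central and
$$[f\p,g\p]=(f\dot g-\dot fg)\p+\overline{\dot f\ddot g},\qquad f,g\in A.$$
\item[(b).] If $P$ has $n$ admissible roots, then $\dim A/\p(A)$ equals $1+n(m-1)$ for $A=R_m(P)$, and $(n-1)(m-1)$ for $A=S_m(P)$.
\end{itemize}
\end{theorem}

\begin{proof} (a). Put $\sigma(f,g)=\dot f\ddot g-\ddot f\dot g=2\dot f\ddot g-\p(\dot f\dot g)$. Differentiating the bracket gives
\begin{equation}\label{dbracket}
\p[f,g]=f\ddot g-\ddot fg,\qquad \p^2[f,g]=f\p^3(g)-\p^3(f)g+\sigma(f,g).
\end{equation}
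Let $W_{ijk}$ be the determinant whose rows are $\p^i,\p^j,\p^k$ applied to $(f,g,h)$. By \eqref{dbracket},
\begin{equation}\label{wronski}
\sum_{\rm cyclic}\sigma([f,g],h)=W_{022}-W_{031}-W_{121}=W_{013}=\p(W_{012}).
\end{equation}
So $\sigma$ is a cocycle modulo $\p(A)$, and $\widehat L$ is a central extension of $L$. With $p_i=f\p^i(g)$ we have $[f,g]=2p_1-\dot p_0$ and $\dot f\ddot g=\dot p_2-p_3$. Hence $\widehat L$ is perfect by Lemma \ref{jets}.

Now take any central extension of $L$, with kernel $V$, a linear section $s$, and cocycle $\phi(f,g)=[s(f),s(g)]-s([f,g])$. By Lemmas \ref{jets} and \ref{diag}, there are linear maps $\lambda_i:A\to V$ with $\phi(f,g)=\sum_{i=0}^3\lambda_i(f\p^i(g))$. Skew-symmetrizing and using \eqref{dbracket}, we obtain linear maps $\alpha,\beta:A\to V$ with
$$\phi(f,g)=\alpha([f,g])+\beta(\sigma(f,g)).$$
The first summand is a cocycle by the Jacobi identity, so the second is one too. By \eqref{wronski}, $\beta\circ\p$ kills every Wronskian $W_{012}$.

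The Wronskian of $h,hg,hg^2$ is $2h^3\dot g^3$, and cubes span $A$ because $6h=(h+1)^3+(h-1)^3-2h^3$. So the span of the Wronskians contains $A\dot t^3+A\dot u^3$, which is $A$ by \eqref{one}. Thus $\beta(\p(A))=0$, and
$$f\p+\overline h\ \mapsto\ s(f)+\alpha(f)+2\beta(h)$$
is a homomorphism over $L$ from $\widehat L$ to the given extension. It is the only one, since two such maps agree on brackets and $\widehat L$ is perfect.

(b). For $f\in B$ and $1\le k\le m-1$ we have
$$\p(f)=f'u^{m-1},\qquad \p(fu^k)=T_k(f)u^{k-1},\quad\text{where } T_k(f)=Pf'+\tfrac kmP'f.$$
So $A/\p(A)$ is the direct sum of the cokernels of $d/dt,T_1,\dots,T_{m-1}$ on $B$.

If $B=\C[t]$, then $d/dt$ is onto, and $\deg T_k(t^i)=i+n-1$ for all $i\ge0$. So each $T_k$ has cokernel of dimension $n-1$.

If $B=\C[t^{\pm1}]$, then $d/dt$ has cokernel of dimension $1$. Each $T_k$ is injective: if $T_k(f)=0$ with $f\ne0$, then $f^mP^k$ is constant, which forces $m\mid k$ as in Claim 1. Let $l$ be the order of $P$ at $0$, and let $N=l+n$. Then $T_k(t^i)$ is a combination of $t^{i+l-1},\dots,t^{i+l+n-1}$, and both extreme terms occur when $|i|>N$. So $T_k$ maps the span $U_0$ of $t^{-N},\dots,t^N$ into the span $U_1$ of $t^{-N+l-1},\dots,t^{N+l+n-1}$. The induced map $B/U_0\to B/U_1$ is bijective, being triangular with nonzero diagonal on each of the ranges $i>N$ and $i<-N$. Hence the cokernel of $T_k$ has dimension $\dim U_1-\dim U_0=n$.
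\end{proof}

\end{document}
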